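\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Kirchhoff double phase problems in the optimal range]{Least energy sign-changing solutions for Kirchhoff double phase problems in the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the possibly degenerate Dirichlet problem
\[
-\psi\left[\int_\Omega\left(\frac{|\nabla u|^p}{p}+\mu(x)\frac{|\nabla u|^q}{q}\right)\dx\right]\Div\left(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\right)=\lambda f(x,u),
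\]
where $\psi(s)$ grows like $s^{\vartheta-1}$. Two constant sign solutions and a least energy sign-changing solution are known to exist if $f$ is $q\vartheta$-superlinear and satisfies monotonicity conditions. We replace $q\vartheta$ by an explicit exponent $r_*(\alpha)\in[p\vartheta,q\vartheta]$, which depends on the order $\alpha$ to which $\mu$ vanishes, and we show that this exponent is optimal. In particular, if $\mu$ vanishes on an open set with a regular interface, the three solutions exist for $f=|u|^{r-2}u$ in the whole range $p\vartheta<r<p^*$, for every $q>p$ and every $\lambda>0$. Without regularity of the weight, we obtain constant sign and sign-changing solutions for almost every $\lambda$. A counterexample shows that a least energy sign-changing solution may then fail to exist, for every $r$ between $p\vartheta$ and $q\vartheta$.
\end{abstract}

\maketitle

\section{Introduction and main results}

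Let $\Omega\subseteq\R^N$, $N\ge2$, be a bounded Lipschitz domain and let $\lambda>0$. This paper deals with the nonlocal problem
\begin{equation}\label{P}
-\psi(\Phi(u))\,\mathcal G(u)=\lambda f(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
where
\begin{align*}
\mathcal G(u)&=\Div\left(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\right),\\
\Phi(u)&=\int_\Omega\left(\frac{|\nabla u|^p}{p}+\mu(x)\frac{|\nabla u|^q}{q}\right)\dx .
\end{align*}
The energy $\Phi$ goes back to Zhikov \cite{Zh}. It describes a composite with $p$-growth where $\mu=0$ and $q$-growth where $\mu>0$. The factor $\psi$ is of Kirchhoff type, and the problem is called degenerate if $\psi(0)=0$.

Sign-changing solutions for constant $\psi$ were found by Liu--Dai \cite{LD}, and the study of \eqref{P} with a Kirchhoff term began with Fiscella--Pinamonti \cite{FP}. Our starting point is the main theorem of Crespo-Blanco--Gasi\'nski--Winkert \cite{CGW}. For $\psi(s)=a_0+b_0s^{\vartheta-1}$ and $q\vartheta<p^*=\frac{Np}{N-p}$, it provides two constant sign solutions and a least energy sign-changing solution. The function $f$ is assumed to be subcritical, small at zero and $q\vartheta$-superlinear at infinity, and both $f(x,s)/|s|^{q\vartheta-1}$ and $f(x,s)s-q\vartheta F(x,s)$ must be monotone on each half-line. Here $F(x,s)=\int_0^sf(x,t)\,\mathrm dt$. Borer--Pimenta--Winkert \cite{BPW} obtained a counterpart for nonlinear Neumann conditions, again for $q\vartheta$-superlinear data.

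For $f(x,s)=|s|^{r-2}s$ these assumptions mean $q\vartheta<r<p^*$. This interval is empty, for instance, if $N=3$, $p=\vartheta=2$ and $q\ge3$. But $q\vartheta$ is the growth rate of the energy in the $q$-phase only, and where $\mu$ vanishes the rate is $p\vartheta$. We determine how far below $q\vartheta$ one can go. Our hypotheses are as follows.

\begin{enumerate}[label=\textnormal{(H$_\arabic*$)}]
\item $1<p<N$, $p<q<\infty$ and $0\le\mu\in L^\infty(\Omega)$.
\item $\psi\colon[0,\infty)\to[0,\infty)$ is continuous, $\Psi(s)=\int_0^s\psi(t)\,\mathrm dt$, and there are $1\le\vartheta_0\le\vartheta<\frac N{N-p}$ and $b,c_0,C>0$ such that
\[
\psi(s)\ge c_0s^{\vartheta_0-1},\quad s\psi(s)\le\vartheta\Psi(s)+C\quad\text{for }s>0,\qquad \lim_{s\to\infty}\frac{\psi(s)}{s^{\vartheta-1}}=b .
\]
\end{enumerate}
The function $a_0+b_0s^{\vartheta-1}$ satisfies (H$_2$) with $\vartheta_0=1$ if $a_0>0$, and with $\vartheta_0=\vartheta$ if $a_0=0$. We put
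\[
\omega=N-\vartheta(N-p)>0,\qquad\alpha_0=q-p+\frac\omega\vartheta,
\]
and we define the continuous nonincreasing function
\begin{equation}\label{rstar}
r_*(\alpha)=\begin{cases}
q\vartheta&\text{if }0\le\alpha\le\alpha_0,\\[2pt]
p\vartheta+\dfrac{\omega\,(q-p)}{\alpha-(q-p)}&\text{if }\alpha_0<\alpha<\infty,\\[6pt]
p\vartheta&\text{if }\alpha=\infty .
\end{cases}
\end{equation}
All limits in $s$ below are uniform for a.a.\ $x$.

\begin{enumerate}[label=\textnormal{(H$_3$)}]
\item $f\colon\Omega\times\R\to\R$ is a Carath\'eodory function with the following properties:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|f(x,s)|\le C(1+|s|^{r-1})$ for some $r\in(1,p^*)$;
\item $f(x,s)/|s|^{p\vartheta_0-1}\to0$ as $s\to0$;
\item there are $\alpha\in[0,\infty]$ and a ball $B\subseteq\Omega$ with center $x_0$ such that $\mu(x)\le C|x-x_0|^\alpha$ in $B$ (meaning $\mu=0$ in $B$ if $\alpha=\infty$) and
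\[
\lim_{|s|\to\infty}\frac{F(x,s)}{|s|^{r_*(\alpha)}}=+\infty\quad\text{for }x\in B.
\]
\end{enumerate}
\end{enumerate}

\begin{remark}\label{rem1}
Hypothesis \textnormal{(H$_3$)} implies $p\vartheta\le r_*(\alpha)<r<p^*$. For $\alpha=0$ it puts no restriction on $\mu$. For $\alpha_0<\alpha<\infty$, the inequality $r_*(\alpha)<p^*$ is equivalent to $q/p<1+\alpha/N$.
\end{remark}

We work in $W=W^{1,\mathcal H}_0(\Omega)$, see Section \ref{S2}. Solutions of \eqref{P} are the critical points of
\[
\varphi_\lambda(u)=\Psi(\Phi(u))-\lambda\int_\Omega F(x,u)\dx,\qquad u\in W.
\]
A least energy sign-changing solution is a minimizer of $\varphi_\lambda$ in the set of all sign-changing solutions. Our first result needs no further assumption.

\begin{theorem}\label{T1}
Assume \textnormal{(H$_1$)--(H$_3$)}. Then, for almost every $\lambda>0$, problem \eqref{P} has nontrivial solutions $u_0\ge0$ and $v_0\le0$ and a sign-changing solution.
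\end{theorem}

To reach every $\lambda$ and the least energy below $q\vartheta$, we have to say how $\mu$ degenerates.

\begin{definition}\label{def}
The weight $\mu$ is \emph{regular of order} $\alpha\in(0,\infty)$ if there is a finite set $\emptyset\ne Z\subseteq\Omega$ such that $\mu$ is bounded away from zero outside every neighborhood of $Z$, and $\mu(x)=m_z(x)|x-z|^\alpha$ near each $z\in Z$, with $m_z$ positive and Lipschitz.

It is \emph{regular of order} $\infty$ if it vanishes on some ball and every $\bar x\in\overline\Omega$ has an open neighborhood $U$ in which one of the following holds:
\begin{enumerate}[label=\textnormal{(R\arabic*)}]
\item $\mu=0$ a.e.\ in $U\cap\Omega$, or $\essinf_{U\cap\Omega}\mu>0$;
\item $U\subseteq\Omega$, and there is a Lipschitz domain $D\subseteq\Omega$ with $\essinf_D\mu>0$ and $\mu=0$ a.e.\ in $U\setminus D$;
\item $\mu$ is continuous on $U\cap\overline\Omega$ and $\mu(\bar x)=0$. There are $\xi\in\R^N$ and $t_0>0$ with $x-t\xi\in\Omega$ for $x\in U\cap\Omega$, $0\le t\le t_0$. For every $K>0$ there is $\delta_K>0$ such that, for these $x$ and $t$,
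\[
\mu(x-t\xi)\le e^{-Kt}\mu(x)\quad\text{whenever }\mu(x)<\delta_K .
\]
\end{enumerate}
\end{definition}

For example, let $\emptyset\neq\Omega_0\Subset\Omega$ be a Lipschitz domain and $d=\dist(\cdot,\Omega_0)$. Then $m\mathbf 1_{\Omega\setminus\Omega_0}$ is regular of order $\infty$ for every measurable $m$ lying between two positive constants. The same is true of $e^{-1/d}$, and of $md^\beta$ for any $\beta>0$ and any Lipschitz $m$ with $\inf m>0$. Indeed, the cone property gives $d(x-t\xi)\le(d(x)-ct)^+$ locally near $\partial\Omega_0$, for suitable $\xi$ and $c>0$.

\begin{enumerate}[label=\textnormal{(H$_4$)}]
\item One of the following alternatives holds.
\begin{enumerate}[label=\textnormal{(\Alph*)}]
\item $\displaystyle\liminf_{|s|\to\infty}\frac{f(x,s)s-q\vartheta F(x,s)}{|s|^{p\vartheta}}\ge0$.
\item $\mu$ is regular of order $\alpha$, with $\alpha$ from (H$_3$)(iii), and
\begin{enumerate}[label=\textnormal{(\roman*)}]
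\item $-C\le\sigma F(x,s)\le f(x,s)s+C$ for some $\sigma>r_*(\alpha)$;
\item $f(x,s)/|s|^{q\vartheta-1}\to0$ as $|s|\to\infty$;
\item $|F(x,s)-F(y,s)|\le L|x-y|(1+|F(x,s)|)$ for $x,y\in\Omega$, $s\in\R$.
\end{enumerate}
\end{enumerate}
\end{enumerate}
Condition (B)(iii) can be omitted if $\alpha=\infty$ and only (R1) and (R2) occur. The following is our main result.

\begin{theorem}\label{T2}
Assume \textnormal{(H$_1$)--(H$_4$)}. Then, for every $\lambda>0$, problem \eqref{P} has nontrivial solutions $u_0\ge0$ and $v_0\le0$ and a least energy sign-changing solution $y_0$.
\end{theorem}

The hypotheses of \cite{CGW} imply (H$_1$)--(H$_3$) with $\alpha=0$, and they imply $fs-q\vartheta F\ge0$. So alternative (A) contains the main theorem of \cite{CGW}, without its two monotonicity conditions. Alternative (B) is the new range. The next theorem shows that this range cannot be enlarged.

\begin{theorem}\label{T3}
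Assume \textnormal{(H$_1$)} and \textnormal{(H$_2$)}. Let $\mu$ be regular of order $\alpha\in(0,\infty]$ and let $f(x,s)=|s|^{r-2}s$ with $p\vartheta\le r<p^*$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $r>r_*(\alpha)$, the conclusion of Theorem \ref{T2} holds.
\item If $r\le r_*(\alpha)$, problem \eqref{P} has only the trivial solution for all small $\lambda>0$.
\end{enumerate}
\end{theorem}

In the example $N=3$, $p=\vartheta=2$, we obtain the full interval $4<r<6$ for every $q>2$ if $\mu$ is regular of order $\infty$. For $q=3$ and $\mu=|x-x_0|^\alpha$ with $\alpha>\frac32$, the exact interval is $4+\frac1{\alpha-1}<r<6$.

One would like Theorem \ref{T3}(i) to hold for every bounded weight that vanishes on a ball. By alternative (A) it does if $r\ge q\vartheta$. For every smaller exponent it does not.

\begin{theorem}\label{T4}
Let $\Omega$ be the unit ball, $1<p<N$ and $p<q$. Assume \textnormal{(H$_2$)} and let $f(x,s)=|s|^{r-2}s$ with $p\vartheta<r<\min\{q\vartheta,p^*\}$. There is $\mu\in C^\infty(\Omega)$ with $0\le\mu\le1$, vanishing on a ball, such that for every $\lambda>0$ problem \eqref{P} has sign-changing solutions $u_n$ with $\varphi_\lambda(u_n)\to-\infty$. In particular, it has no least energy sign-changing solution.
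\end{theorem}

We leave open whether, for a pure power and an irregular weight, the exceptional null set in Theorem \ref{T1} can be nonempty.

Let us explain the difficulty below $q\vartheta$. If $u$ meets the $q$-phase, then $\varphi_\lambda(tu)\to+\infty$ as $t\to\infty$, so the fibering maps do not have the shape on which the constrained minimization in \cite{CGW} relies. Moreover, the energy and the equation tested with $u$ are compatible with unbounded sequences whose $p$-energy and $q$-energy are comparable. Our main step is an a priori estimate which excludes such sequences of solutions. A truncation argument shows that the $q$-energy of an unbounded sequence must accumulate where $\mu$ degenerates. A one-sided Poho\v zaev inequality, valid for weak solutions, shows that this is impossible above $r_*(\alpha)$.

Exponents between $p$ and $q$ have been treated as perturbations of a critical term by Farkas--Fiscella--Ho--Winkert \cite{FFHW} and by Colasuonno--Perera \cite{CP}. The latter also use weights that vanish on a ball, and they prove a Poho\v zaev identity for solutions with second derivatives. There the boundedness of Palais--Smale sequences comes from an Ambrosetti--Rabinowitz inequality with exponent larger than $q$. We also mention Ho \cite{Ho} for intermediate growth in $p(\cdot)$-Kirchhoff problems and Perera--Winkert \cite{PW} for a scaling approach to double phase equations with power weights in $\R^N$. We know of no earlier result that identifies the threshold \eqref{rstar}.

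Several of our tools are borrowed. Section \ref{S3} combines the monotonicity trick of Struwe \cite{St} and Jeanjean \cite{Je} with invariant neighborhoods of the cones of signed functions, see Bartsch--Liu--Weth \cite{BLW} and Zou \cite{Zou}. Passing from almost every parameter to every parameter by a Poho\v zaev identity is a familiar scheme. Identities of this type were used near the zero set of a coefficient by Ramos--Terracini--Troestler \cite{RTT}. The inequality behind Theorem \ref{T3}(ii) is of Caffarelli--Kohn--Nirenberg type \cite{CKN}.

Section \ref{S2} fixes the setting and proves the Poho\v zaev inequality. Theorem \ref{T1} is proved in Section \ref{S3}, Theorem \ref{T2} in Section \ref{S4}, and Theorems \ref{T3} and \ref{T4} in Section \ref{S5}.

\section{Preliminaries}\label{S2}

We write $\|\cdot\|_s$ for the norm of $L^s$, $\|v\|_{q,\mu}=(\int_\Omega\mu|v|^q\dx)^{1/q}$ and $\mathcal H(x,t)=t^p+\mu(x)t^q$. The space $W=W^{1,\mathcal H}_0(\Omega)$ is the completion of $C_c^\infty(\Omega)$ in the norm
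\[
\|u\|=\|\nabla u\|_p+\|\nabla u\|_{q,\mu}.
\]
For $q<p^*$ this is the space used in \cite{CGW}, with an equivalent norm. It is reflexive, because $u\mapsto(\nabla u,\mu^{1/q}\nabla u)$ identifies it with a closed subspace of $L^p\times L^q$. We have
\[
W_0^{1,q}(\Omega)\hookrightarrow W\hookrightarrow W^{1,p}_0(\Omega),
\]
so $W$ embeds compactly into $L^r(\Omega)$. Functions in $W$ are extended by zero outside $\Omega$.

If $g$ is continuous and piecewise linear with finitely many pieces and $g(0)=0$, then $g(u)\in W$ for all $u\in W$. Indeed, for smooth $u_k\to u$, the functions $g(u_k)\in W^{1,q}_0(\Omega)$ are bounded in $W$ and converge to $g(u)$ in $L^p$. In particular, $\pi_+u=\max\{u,0\}$ and $\pi_-u=\min\{u,0\}$ belong to $W$.

The functional $\Phi$ is convex and of class $C^1$, and its derivative $A$ is given by
\[
\langle A(u),v\rangle=\int_\Omega\left(|\nabla u|^{p-2}+\mu|\nabla u|^{q-2}\right)\nabla u\cdot\nabla v\dx .
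\]
From (H$_2$) we get $\Psi(s)\sim\frac b\vartheta s^\vartheta$ as $s\to\infty$, and $\psi(s)\ge cs^{\vartheta-1}$ for all $s>0$.

\begin{proposition}\label{comp}
Assume \textnormal{(H$_1$)} and \textnormal{(H$_2$)}, and let $g$ be a Carath\'eodory function satisfying \textnormal{(H$_3$)(i)}. Let $\{u_n\}\subseteq W$ and $\{\lambda_n\}\subseteq\R$ be bounded, with $\inf_n\|u_n\|_r>0$ and
\[
\psi(\Phi(u_n))A(u_n)-\lambda_ng(\cdot,u_n)\to0\quad\text{in }W^*.
\]
Then $\{u_n\}$ has a strongly convergent subsequence.
\end{proposition}

\begin{proof}
We may assume that $u_n\rightharpoonup u$ in $W$ and $u_n\to u$ in $L^r(\Omega)$. Since $\psi(\Phi(u_n))$ is bounded away from zero, $\langle A(u_n)-A(u),u_n-u\rangle\to0$. By H\"older's inequality this quantity is at least
\[
\big(\|\nabla u_n\|_p^{p-1}-\|\nabla u\|_p^{p-1}\big)\big(\|\nabla u_n\|_p-\|\nabla u\|_p\big)
\]
plus the corresponding term for $\|\cdot\|_{q,\mu}$. So both norms converge, and the uniform convexity of $L^p$ and $L^q$ gives $u_n\to u$.
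\end{proof}

We use the Poincar\'e--Miranda theorem \cite[Corollary 2.2.15]{DM} in the following form.

\begin{theorem}\label{PM}
Let $d\colon[0,1]^k\to\R^k$ be continuous. If, for every $j$, we have $d_j(t)\le0$ for $t_j=0$ and $d_j(t)\ge0$ for $t_j=1$, then $d$ has a zero.
\end{theorem}

In the next result $|DX|$ denotes the operator norm. Convexity of $\Phi$ replaces the regularity of $\nabla u$ that a Poho\v zaev identity would need.

\begin{proposition}\label{poho}
Assume \textnormal{(H$_1$)}, \textnormal{(H$_3$)(i)} and \textnormal{(H$_4$)(B)(iii)}. Let $u\in W$ satisfy $A(u)=\Lambda f(\cdot,u)$ with $\Lambda>0$. Let $X\in C_c^\infty(\R^N;\R^N)$, $h\in L^\infty(\Omega)$ and $T_t=\mathrm{id}-tX$. Suppose that, for all small $t>0$,
\begin{equation}\label{Xh}
T_t(\Omega)\subseteq\Omega\quad\text{and}\quad\mu(T_tx)\le e^{-th(x)}\mu(x)\quad\text{for a.a.\ }x\in\Omega .
\end{equation}
Then
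\begin{equation}\label{pohoineq}
\begin{aligned}
&\int_\Omega\left(\frac{|\nabla u|^p}p+\mu\frac{|\nabla u|^q}q\right)\Div X\dx+\frac1q\int_\Omega h\mu|\nabla u|^q\dx\\
&\le\int_\Omega\mathcal H(x,|\nabla u|)|DX|\dx+\Lambda\int_\Omega\Big(F(x,u)\Div X+L|X|\big(1+|F(x,u)|\big)\Big)\dx .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step I:} $u$ is bounded.

This is De Giorgi's argument. For $k\ge1$ let $k_j=k(2-2^{-j})$, $Y_j=\|(u-k_j)^+\|_r^r$ and $G_j=\{u>k_{j+1}\}$. On $G_j$ we have $1\le u\le2^{j+2}(u-k_j)$. Testing with $(u-k_{j+1})^+$ gives
\[
|G_j|+\int_{G_j}|\nabla u|^p\dx\le C\int_{G_j}u^r\dx\le C2^{jr}Y_j .
\]
The H\"older and Sobolev inequalities yield $Y_{j+1}\le C(2^{jr}Y_j)^{1+r/N}$, with $C$ independent of $k$. For large $k$ the number $Y_0$ is small, and then $Y_j\to0$. Hence $u\le2k$. The same argument applies to $-u$.

{\bf Step II:} Proof of \eqref{pohoineq}.

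For small $t>0$ the map $T_t$ is a diffeomorphism of $\R^N$ with Jacobian $1-t\Div X+O(t^2)$. By \eqref{Xh}, the map $v\mapsto v\circ T_t^{-1}$ sends $C_c^\infty(\Omega)$ into itself and is bounded in the norm of $W$. Thus $u_t=u\circ T_t^{-1}\in W$. We have
\[
|\nabla u_t|\circ T_t\le\big(1+t|DX|+Ct^2\big)|\nabla u| .
\]
A change of variables and \eqref{Xh} give
\begin{equation}\label{p1}
\begin{aligned}
\Phi(u_t)-\Phi(u)\le t\int_\Omega\bigg[&\mathcal H(x,|\nabla u|)|DX|-\frac hq\mu|\nabla u|^q\\
&-\left(\frac{|\nabla u|^p}p+\mu\frac{|\nabla u|^q}q\right)\Div X\bigg]\dx+O(t^2).
\end{aligned}
\end{equation}
The functions $u_t$ are uniformly bounded and $\|u_t-u\|_p=O(t)$. By convexity of $\Phi$, the equation, H\"older's inequality and dominated convergence,
\begin{equation}\label{p2}
\begin{aligned}
\Phi(u_t)-\Phi(u)&\ge\Lambda\int_\Omega f(x,u)(u_t-u)\dx\\
&=\Lambda\int_\Omega\big(F(x,u_t)-F(x,u)\big)\dx+o(t).
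\end{aligned}
\end{equation}
Finally, $u_t$ vanishes outside $T_t(\Omega)$, so by (B)(iii)
\begin{align*}
\int_\Omega F(x,u_t)\dx&=\int_\Omega F(T_tx,u)\det DT_t\dx\\
&\ge\int_\Omega F(x,u)(1-t\Div X)\dx-tL\int_\Omega|X|\big(1+|F(x,u)|\big)\dx-Ct^2 .
\end{align*}
We insert this into \eqref{p2}, compare with \eqref{p1}, divide by $t$ and let $t\to0^+$.
\end{proof}

\section{Constant sign and sign-changing solutions}\label{S3}

Throughout this section we assume (H$_1$)--(H$_3$) and fix $0<\tau_0<\tau_1$. For a nonempty set $J\subseteq\{+,-\}$ and $\tau\in[\tau_0,\tau_1]$, we define the $C^1$-functional
\[
I_\tau(u)=\tau\Psi(\Phi(u))-\sum_{j\in J}\int_\Omega F(x,\pi_ju)\dx .
\]
If $u$ is a critical point and $j\notin J$, then testing with $\pi_ju$ gives $\pi_ju=0$. Hence every critical point of $I_\tau$ solves \eqref{P} with $\lambda=1/\tau$ and satisfies $\varphi_\lambda(u)=\lambda I_\tau(u)$.

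\begin{proposition}\label{small}
There are $\rho,\kappa>0$ such that the following hold for all $J$ and all $\tau\in[\tau_0,\tau_1]$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item if $j\in J$ and $\|\pi_ju\|_r\le\rho$, then $\langle I_\tau'(u),\pi_ju\rangle\ge\kappa\|\pi_ju\|_r^{p\vartheta_0}$;
\item if $\|\pi_ju\|_r=\rho$ for all $j\in J$, then $I_\tau(u)\ge\kappa\rho^{p\vartheta_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (H$_2$) and the Sobolev inequality, both $\psi(\Phi(u))\langle A(u),\pi_ju\rangle$ and $\Psi(\Phi(u))$ are at least $c\|\pi_ju\|_r^{p\vartheta_0}$. Since $p\vartheta_0<r$, hypotheses (H$_3$)(i), (ii) and H\"older's inequality give, for every $\eps>0$,
\[
\int_\Omega\big(|f(x,\pi_ju)\pi_ju|+|F(x,\pi_ju)|\big)\dx\le\eps\|\pi_ju\|_r^{p\vartheta_0}+C_\eps\|\pi_ju\|_r^r .
\]
It remains to choose first $\eps$ and then $\rho$ small.
\end{proof}

\begin{proposition}\label{large}
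There are $e_+\ge0$ and $e_-\le0$ in $C_c^\infty(\Omega)$, with disjoint supports and $\|e_\pm\|_r>\rho$, such that for all $J$ and all $\tau\in[\tau_0,\tau_1]$
\[
I_\tau\Big(\sum_{j\in J}t_je_j\Big)<0\quad\text{if }t\in[0,1]^J\text{ and }\max_{j\in J}t_j=1 .
\]
\end{proposition}

\begin{proof}
Write $r_*=r_*(\alpha)$. Fix nonzero functions $w_+\ge0\ge w_-$ in $C_c^\infty(B_1(0))$ with disjoint supports. Let
\[
e_\pm(x)=a\,w_\pm\Big(\frac{x-x_0}\eps\Big),\qquad\ell=a^{r_*}\eps^N,
\]
where $B_\eps(x_0)\subseteq B$. We claim that $a$ and $\eps$ can be chosen so that $\ell\to\infty$ and $\Phi(e_++e_-)^\vartheta\le C\ell$.

If $\alpha\le\alpha_0$ or $\alpha=\infty$, we fix $\eps$ and let $a\to\infty$. Otherwise we put $\beta=\alpha/(q-p)$ and $a=\eps^{1-\beta}$, and we let $\eps\to0$. Then
\[
\Phi(e_++e_-)\le C\big(\eps^{N-p\beta}+\eps^{N+\alpha-q\beta}\big)=2C\eps^{N-p\beta}.
\]
By \eqref{rstar} we have $(\beta-1)r_*=(\beta-1)p\vartheta+\omega$, that is, $\ell=\eps^{\vartheta(N-p\beta)}$. Remark \ref{rem1} gives $p\beta>N$, and the claim follows.

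For every $K>0$ we have $F(x,s)\ge K|s|^{r_*}-C_K$ in $B$. So the energy in the statement is at most $C(1+\ell)-cK\ell+C_K|\Omega|$, with $c,C>0$ independent of $K$. We choose first $K$ and then $\ell$ large. Finally, $\|e_\pm\|_r\ge c\|e_\pm\|_{r_*}\to\infty$.
\end{proof}

Fix $J$ and put
\[
S_J=\{u\in W\colon\|\pi_ju\|_r\ge\rho\text{ for all }j\in J\}.
\]
Let $\Gamma$ be the set of continuous maps $\gamma\colon[0,1]^J\to W$ such that, for every $j\in J$,
\[
\|\pi_j\gamma(t)\|_r<\rho\quad\text{if }t_j=0,\qquad\gamma(t)=\sum_{i\in J}t_ie_i\quad\text{if }t_j=1 .
\]
The map $t\mapsto\sum_it_ie_i$ belongs to $\Gamma$. By Theorem \ref{PM}, the image $|\gamma|$ of any $\gamma\in\Gamma$ contains a point $u$ with $\|\pi_ju\|_r=\rho$ for all $j\in J$. Hence
\[
c(\tau)=\inf_{\gamma\in\Gamma}\ \max_{|\gamma|\cap S_J}I_\tau
\]
is finite and nondecreasing in $\tau$, and it is positive by Proposition \ref{small}(ii).

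\begin{proposition}\label{minimax}
If $c(\cdot)$ is differentiable at $\tau\in(\tau_0,\tau_1)$, then $I_\tau$ has a critical point in $S_J$ at the level $c(\tau)$.
\end{proposition}

\begin{proof}
Write $I=I_\tau$, $c=c(\tau)$ and $M=c'(\tau)+2$. For all small $\eps>0$ there is $\gamma_\eps\in\Gamma$ such that $I_{\tau+\eps}\le c+M\eps$ on $|\gamma_\eps|\cap S_J$. If $u\in|\gamma_\eps|\cap S_J$ and $I(u)\ge c$, then
\[
\eps\Psi(\Phi(u))=I_{\tau+\eps}(u)-I(u)\le M\eps .
\]
So there is $R>0$, independent of $\eps$, such that
\begin{equation}\label{top}
u\in|\gamma_\eps|\cap S_J,\quad I(u)\ge c\quad\Longrightarrow\quad\|u\|\le R,\quad I(u)\le c+M\eps .
\end{equation}
Suppose that the assertion fails. By Proposition \ref{comp} there is $\delta>0$ such that $\|I'\|_*>\delta$ on the closed set
\[
Y=\{u\in S_J\colon\|u\|\le R+1,\ |I(u)-c|\le\delta\}.
\]
We may assume that $\delta<c$ and $\delta<\kappa\rho^{p\vartheta_0}/(R+1)$.

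{\bf Step I:} Construction of a vector field.

The functionals $N_j(u)=\|\pi_ju\|_r^r$ are of class $C^1$. For $u\in Y$ let $J(u)=\{j\in J\colon N_j(u)=\rho^r\}$. If $J(u)=\emptyset$, choose $v_u$ with $\|v_u\|\le1$ and $\langle I'(u),v_u\rangle>\delta$. Otherwise put
\[
v_u=\frac1{R+1}\sum_{j\in J(u)}\pi_ju .
\]
This vector has the same two properties by Proposition \ref{small}(i), and $\langle N_j'(u),v_u\rangle>0$ for $j\in J(u)$. Thus $u$ has an open neighborhood $U_u$ on which
\begin{gather*}
I>0,\qquad\langle I',v_u\rangle>\delta,\\
\langle N_j',v_u\rangle>0\quad\text{for }j\in J(u),\qquad N_j>\rho^r\quad\text{for }j\in J\setminus J(u).
\end{gather*}
Take a locally finite, locally Lipschitz partition of unity subordinate to the cover of $W$ formed by the sets $U_u$ and $W\setminus Y$. Use it to glue the vectors $v_u$, assigning the zero vector to $W\setminus Y$. We obtain a locally Lipschitz field $V$ with $\|V\|\le1$ such that:
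\begin{enumerate}[label=(\alph*)]
\item $\langle I',V\rangle\ge0$ on $W$ and $\langle I',V\rangle\ge\delta$ on $Y$;
\item $V=0$ where $I\le0$;
\item $\langle N_j',V\rangle\ge0$ where $N_j\le\rho^r$, for every $j\in J$.
\end{enumerate}

{\bf Step II:} Deformation.

Let $\eta$ be the flow of $-V$. By (c), each set $\{N_j<\rho^r\}$, $j\in J$, is positively invariant. Together with (b) and Proposition \ref{large}, this gives $\eta(1,\gamma_\eps(\cdot))\in\Gamma$. So there is $u\in|\gamma_\eps|$ with $\eta(1,u)\in S_J$ and $I(\eta(1,u))\ge c$. By (a) and (c), the whole arc $\eta([0,1],u)$ lies in $S_J\cap\{I\ge c\}$. If $M\eps<\delta$, then \eqref{top} and $\|V\|\le1$ show that the arc lies in $Y$. Hence $I(\eta(1,u))\le c+M\eps-\delta<c$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Monotone functions are differentiable almost everywhere, and $\tau_0,\tau_1$ are arbitrary. We apply Proposition \ref{minimax} with $J=\{+\}$, $J=\{-\}$ and $J=\{+,-\}$.
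\end{proof}

\section{Least energy sign-changing solution}\label{S4}

We first record a simple estimate. Let $\mu$ be regular of finite order, and let $\Omega'$ be obtained from $\Omega$ by removing small closed balls centered at the points of $Z$. Then
\begin{equation}\label{off}
\|u\|_{L^q(\Omega')}+\|u\|_{L^{p^*}(\Omega')}+\|\nabla u\|_{L^q(\Omega')}\le C\|\nabla u\|_{q,\mu}\quad\text{for }u\in W .
\end{equation}
This is the Poincar\'e--Sobolev inequality on a large ball with the same small balls removed. That set is a connected Lipschitz domain, and $u$ vanishes on its part outside $\Omega$.

The key to Theorem \ref{T2} is the following a priori estimate. It requires only an upper bound for the energy.

\begin{proposition}\label{apriori}
Assume \textnormal{(H$_1$)--(H$_4$)}. Let $\lambda_n\to\lambda>0$, and let $u_n$ solve \eqref{P} with parameter $\lambda_n$. If $\sup_n\varphi_{\lambda_n}(u_n)<\infty$, then $\{u_n\}$ is bounded in $W$.
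\end{proposition}

\begin{proof}
Put
\[
E_n=\Phi(u_n),\qquad P_n=\|\nabla u_n\|_p^p,\qquad Q_n=\|\nabla u_n\|_{q,\mu}^q,
\]
and suppose that $E_n\to\infty$ along a subsequence.

{\bf Case (A).} We have $\vartheta\Psi(E_n)\ge E_n\psi(E_n)-C$ and $\psi(E_n)\ge cP_n^{\vartheta-1}$. Hence, for every $\eps>0$,
\begin{align*}
C&\ge q\vartheta\varphi_{\lambda_n}(u_n)-\langle\varphi_{\lambda_n}'(u_n),u_n\rangle\\
&\ge\Big(\frac qp-1\Big)\psi(E_n)P_n-\eps\|u_n\|_{p\vartheta}^{p\vartheta}-C_\eps\ge(c-C\eps)P_n^\vartheta-C_\eps .
\end{align*}
So $P_n$ is bounded, and therefore so is $\int_\Omega F(x,u_n)\dx$. The energy bound now shows that $\Psi(E_n)$ is bounded, a contradiction.

{\bf Case (B).} By (H$_3$)(iii) and (B)(ii) we have $r_*(\alpha)<q\vartheta$, so $\alpha>\alpha_0$. Since $F$ is bounded below, we may decrease $\sigma$ and assume that $r_*(\alpha)<\sigma<p^*$. The proof has five steps.

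{\bf Step I:} The $q$-energy is a positive fraction of $E_n$.

Let $\Lambda_n=\lambda_n/\psi(E_n)$. Then
\begin{equation}\label{eqn}
A(u_n)=\Lambda_nf(\cdot,u_n),\qquad\Lambda_n\le CE_n^{1-\vartheta}.
\end{equation}
Testing with $u_n$ gives $\Lambda_n\int_\Omega f(x,u_n)u_n\dx=P_n+Q_n\le qE_n$. By (B)(i) it follows that
\begin{equation}\label{mass}
\Lambda_n\int_\Omega\big(1+|f(x,u_n)u_n|+|F(x,u_n)|\big)\dx\le CE_n .
\end{equation}
We divide the energy bound by $\psi(E_n)$ and use (B)(i) once more. This gives
\begin{equation}\label{two}
\frac{E_n}\vartheta-o(E_n)\le\Lambda_n\int_\Omega F(x,u_n)\dx\le\frac{P_n+Q_n}\sigma+o(E_n).
\end{equation}
Along a subsequence, $Q_n/(qE_n)\to\theta\in[0,1]$. Then $(P_n+Q_n)/E_n\to p+(q-p)\theta$, and \eqref{two} yields
\begin{equation}\label{theta}
\theta\ge\theta_\sigma:=\frac{\sigma-p\vartheta}{\vartheta(q-p)}>0 .
\end{equation}

{\bf Step II:} Let $d_n=E_n^{1/q}$. For every real sequence $\{c_n\}$ and every $K>0$,
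\begin{equation}\label{slab}
\int_{\{|u_n-c_n|\le Kd_n\}}\mu|\nabla u_n|^q\dx=o(E_n).
\end{equation}

Let $M,\eps>0$. On $\{|u_n|>Md_n\}$ we use \eqref{mass}. On the complement, (B)(ii) gives $|f(x,u_n)|\le\eps(Md_n)^{q\vartheta-1}+C_\eps$. With \eqref{eqn} we obtain
\[
\frac{\Lambda_nd_n}{E_n}\int_\Omega|f(x,u_n)|\dx\le\frac CM+C\eps M^{q\vartheta-1}+CC_\eps E_n^{\frac1q-\vartheta}.
\]
Letting $n\to\infty$, $\eps\to0$ and $M\to\infty$, in this order, we see that the left-hand side tends to zero. Now test \eqref{eqn} with $g_n(u_n)$, where $g_n(0)=0$ and $g_n'$ is the indicator function of $[c_n-Kd_n,c_n+Kd_n]$. Since $|g_n|\le2Kd_n$, we get \eqref{slab}.

{\bf Step III:} If $\bar x\in\overline\Omega$ satisfies (R1) or (R2), then it has a neighborhood $U'$ such that
\begin{equation}\label{loc}
\int_{U'\cap\Omega}\mu|\nabla u_n|^q\dx=o(E_n).
\end{equation}

This is trivial if $\mu$ vanishes near $\bar x$. In the other case of (R1), we shrink $U$ to a ball centered at $\bar x$, contained in $\Omega$ if $\bar x\in\Omega$, and we put $D=U$. In case (R2) the domain $D$ is given. In both cases $\|\nabla u_n\|_{L^q(D)}\le Cd_n$.

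Let $c_n$ be the mean value of $u_n$ over $D$ if $\bar x\in\Omega$. If $\bar x\in\partial\Omega$, let it be the mean value over $D\setminus\Omega$, that is, $c_n=0$. By Poincar\'e's inequality, $w_n=(u_n-c_n)/d_n$ is bounded in $W^{1,q}(D)$. We split $D$ into $\{|w_n|\le K\}$ and its complement. Then \eqref{slab} and the H\"older and Chebyshev inequalities give
\[
\limsup_{n\to\infty}\int_D|\nabla w_n|\dx\le CK^{1-q}\quad\text{for every }K>0 .
\]
Because of the normalization of the mean, $w_n\rightharpoonup0$ in $W^{1,q}(D)$. We extend $w_n|_D$ by a bounded linear extension operator and keep the notation. Then $w_n\rightharpoonup0$ in $W^{1,q}(\R^N)$, and so $w_n\to0$ in $L^q(\Omega)$ and in $L^r(\Omega)$.

Let $\zeta\in C_c^\infty(U)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\bar x$. Then $\zeta w_n\in W^{1,q}_0(\Omega)\subseteq W$, and $d_n\nabla w_n=\nabla u_n$ a.e.\ where $\zeta\mu\ne0$. Testing \eqref{eqn} with $d_n\zeta w_n$ and using H\"older's inequality, we find
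\[
\int_\Omega\zeta\mu|\nabla u_n|^q\dx\le CE_n\|w_n\|_{L^q(\Omega)}+CE_n^{1-\frac1p+\frac1q}+\Lambda_nd_n\int_\Omega|f(x,u_n)w_n|\dx .
\]
The first two terms on the right are $o(E_n)$. In the last term, the set $\{|u_n|\ge Md_n|w_n|\}$ contributes at most $CE_n/M$ by \eqref{mass}. On the complement we use $|f(x,s)|\le C(1+|s|^{m-1})$ with $m=\min\{r,q\vartheta\}$. The contribution of that set is at most
\[
C_M\Lambda_n\big(d_n\|w_n\|_{L^1(\Omega)}+d_n^m\|w_n\|_{L^m(\Omega)}^m\big)=o(E_n),
\]
because $\Lambda_nd_n^m\le CE_n$. Letting $M\to\infty$ proves \eqref{loc}.

{\bf Step IV:} The case $\alpha=\infty$.

We show that \eqref{loc} also holds at a point $\bar x$ satisfying (R3). Shrink $U$ so that $\mu<\delta_1$ on $U\cap\Omega$. Then $\mu(x-t\xi)\le\mu(x)$ there. Take $\zeta$ as in Step III. For every $K>0$, condition \eqref{Xh} holds with
\[
X=\zeta\xi,\qquad h=K\zeta\mathbf 1_{\{\mu<\delta_K\}}.
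\]
The field $X$ does not depend on $K$. So Proposition \ref{poho} and \eqref{mass} give
\[
\int_{\{\mu<\delta_K\}}\zeta\mu|\nabla u_n|^q\dx\le\frac CKE_n,
\]
with $C$ independent of $K$ and $n$. By continuity of $\mu$, the set $\operatorname{supp}\zeta\cap\overline\Omega\cap\{\mu\ge\delta_K\}$ is compact and all its points satisfy (R1). By Step III, its contribution is $o(E_n)$. Letting $K\to\infty$ we obtain \eqref{loc}.

Thus \eqref{loc} holds at every point of the compact set $\overline\Omega$. Hence $Q_n=o(E_n)$, which contradicts \eqref{theta}.

{\bf Step V:} The case $\alpha_0<\alpha<\infty$.

Let $\Omega'$ be as in \eqref{off}. By Step III, $\int_{\Omega'}\mu|\nabla u_n|^q\dx=o(E_n)$. By \eqref{off}, $\int_{\Omega'}|\nabla u_n|^p\dx\le CE_n^{p/q}$. Moreover, $|F(x,s)|\le\eps|s|^{q\vartheta}+C_\eps$ for every $\eps>0$, and $|F(x,s)|\le C(1+|s|^r)$. We use the first bound if $q\vartheta\le r$ and the second one otherwise. Then \eqref{off} gives $\int_{\Omega'}|F(x,u_n)|\dx=o(E_n^\vartheta)$. Consequently, the measures
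\[
E_n^{-1}\Big(\mathcal H(x,|\nabla u_n|)+\Lambda_n\big(1+|F(x,u_n)|\big)\Big)\dx
\]
have bounded mass, and their mass outside any neighborhood of $Z$ tends to zero.

Let $\chi$ be a smooth cut-off function with small support such that $0\le\chi\le1$ and $\chi=1$ near the origin. Let $L'$ be a common Lipschitz constant of the functions $\log m_z$ near $Z$. Then \eqref{Xh} holds with
\[
X(x)=\sum_{z\in Z}\chi(x-z)(x-z),\qquad h(x)=\sum_{z\in Z}\chi(x-z)\big(\alpha-L'|x-z|\big).
\]
The continuous functions $\Div X-N$, $|DX|-1$, $h-\alpha$ and $|X|$ vanish on $Z$. Therefore \eqref{pohoineq} becomes
\begin{equation}\label{limpoho}
NE_n+\frac\alpha qQ_n\le P_n+Q_n+N\Lambda_n\int_\Omega F(x,u_n)\dx+o(E_n).
\end{equation}
Combining this with \eqref{two}, we get $g(\theta)\le0$, where
\begin{equation}\label{g}
g(t)=N+\alpha t-\Big(1+\frac N\sigma\Big)\big(p+(q-p)t\big).
\end{equation}
We have $g(0)<0$ since $\sigma<p^*$. On the other hand,
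\[
\vartheta g(\theta_\sigma)=(\sigma-p\vartheta)\frac{\alpha-(q-p)}{q-p}-\omega>0
\]
since $\sigma>r_*(\alpha)$. So the affine function $g$ is increasing, and \eqref{theta} gives $g(\theta)>0$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\lambda>0$, choose $\tau_0<1/\lambda<\tau_1$ and fix $J$. By Proposition \ref{minimax} there are $\lambda_n\to\lambda$ and solutions $u_n\in S_J$ of \eqref{P} with parameter $\lambda_n$ such that
\[
\pi_ju_n=0\quad\text{for }j\notin J,\qquad\varphi_{\lambda_n}(u_n)\le c(\tau_1)/\tau_0 .
\]
By Propositions \ref{apriori} and \ref{comp}, a subsequence converges in $W$. The limit $u$ solves \eqref{P}, belongs to $S_J$, and satisfies $\pi_ju=0$ for $j\notin J$. The three choices of $J$ give $u_0$, $v_0$ and a sign-changing solution.

Now let $\{y_n\}$ be a minimizing sequence for $\varphi_\lambda$ in the nonempty set of sign-changing solutions. Proposition \ref{small}(i) with $J=\{+,-\}$ shows that $\|\pi_\pm y_n\|_r>\rho$. By Propositions \ref{apriori} and \ref{comp}, a subsequence converges to a solution $y_0$ with $\|\pi_\pm y_0\|_r\ge\rho$. Hence the infimum is finite and is attained at $y_0$.
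\end{proof}

\begin{remark}
Let $\Omega$ be convex with $0\in\Omega$, and let $f$ be independent of $x$. Suppose that $\mu(tx)\le t^\alpha\mu(x)$ for $0<t\le1$, where $\alpha_0<\alpha<\infty$ is the exponent in \textnormal{(H$_3$)(iii)}. Then Proposition \ref{poho}, with $X(x)=x$ on $\Omega$, $h=\alpha$ and $L=0$, gives \eqref{limpoho} directly. So Theorem \ref{T2} holds with \textnormal{(H$_4$)} replaced by \textnormal{(B)(i)} alone. This covers weights such as $|x_1|^\alpha$.

In the same setting, let $q/p<1+\alpha/N$ and $f=|s|^{r-2}s$ with $r>p^*$. Step II of the proof of Proposition \ref{poho} applies to any bounded nontrivial solution $u$. It gives $g(\theta)\le0$, where $g$ is as in \eqref{g} with $\sigma=r$ and $\theta=\|\nabla u\|_{q,\mu}^q/(q\Phi(u))$. Since $g(0)>0$ and $g(1)>0$, no such solution exists. Thus the upper limit $p^*$ cannot be raised in general.
\end{remark}

\section{Optimality of the results}\label{S5}

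\begin{proof}[Proof of Theorem \ref{T3}]
Part (i) follows from Theorem \ref{T2}. We use alternative (A) if $r\ge q\vartheta$, and alternative (B) with $\sigma=r$ if $r<q\vartheta$. For part (ii) it suffices to prove that
\begin{equation}\label{ckn}
\|u\|_r^r\le C\Phi(u)^\vartheta\quad\text{for all }u\in C_c^\infty(\Omega).
\end{equation}
Indeed, this extends to $W$ by density. A nontrivial solution then satisfies
\[
c\Phi(u)^\vartheta\le\psi(\Phi(u))\langle A(u),u\rangle=\lambda\|u\|_r^r\le C\lambda\Phi(u)^\vartheta,
\]
so $\lambda\ge c/C$.

If $\alpha=\infty$, then $r=p\vartheta$ and \eqref{ckn} is the Sobolev inequality. Let $\alpha<\infty$. Since $p\vartheta\le r\le q\vartheta$, we can write
\[
\frac\vartheta r=\frac{1-\theta}p+\frac\theta q\quad\text{with }\theta\in[0,1].
\]
Let $\chi$ be a cut-off function as in Step V above. Split $u$ into the pieces $\chi(\cdot-z)u$, $z\in Z$, and a remainder. By \eqref{off}, each of these functions $v$ satisfies $\Phi(v)\le C\Phi(u)$, so it is enough to prove \eqref{ckn} for each of them. The remainder is supported where $\mu$ is bounded away from zero. Hence it satisfies both $\|v\|_r\le C\Phi(v)^{1/p}$ and $\|v\|_r\le C\Phi(v)^{1/q}$, and \eqref{ckn} follows.

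Now let $v$ be supported near $z\in Z$, and assume without loss of generality that $z=0$. Put $\beta=\max\{\alpha,\alpha_0\}$. Then $\mu\ge c|x|^\beta$ on the support of $v$, and $r_*(\beta)=r_*(\alpha)$. For $j\ge0$ let $A_j=\{2^{-j-1}<|x|<2^{-j}\}$ and
\[
E_j=\int_{A_j}\left[|\nabla v|^p+\frac{|v|^p}{|x|^p}+|x|^\beta\left(|\nabla v|^q+\frac{|v|^q}{|x|^q}\right)\right]\dx .
\]
Since $p<N$ and $N+\beta-q\ge N/\vartheta>0$, Hardy's inequalities give $\sum_jE_j\le C\Phi(v)$. The rescaled Sobolev inequalities on $A_j$ read
\[
\|v\|_{L^r(A_j)}\le C2^{-j\left(1+\frac Nr-\frac Np\right)}E_j^{\frac1p},\qquad\|v\|_{L^r(A_j)}\le C2^{-j\left(1+\frac Nr-\frac{N+\beta}q\right)}E_j^{\frac1q}.
\]
We raise them to the powers $r(1-\theta)$ and $r\theta$ and multiply. This gives
\[
\int_{A_j}|v|^r\dx\le C2^{-j\nu}E_j^\vartheta,\qquad\nu=\omega-(r-p\vartheta)\frac{\beta-(q-p)}{q-p}.
\]
The condition $r\le r_*(\beta)$ says exactly that $\nu\ge0$. Since $\vartheta\ge1$, summing over $j$ proves \eqref{ckn}.
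\end{proof}

For Theorem \ref{T4} we place thin wells in the $q$-phase, on which $\mu$ is small but positive. Each well traps a local minimizer in a suitable symmetry class.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $(\varrho,\theta)$ be polar coordinates in the $(x_1,x_2)$-plane. We call a set or a function invariant if it does not depend on $\theta$.

{\bf Step I:} Construction of the weight.

Since $r>p\vartheta$, there are $w\in C_c^\infty(B_{1/2}(0))$ and $\eta>0$ such that
\begin{equation}\label{w}
T_0^\vartheta-\|w\|_r^r\le-2,\qquad\text{where }T_0=\frac1p\|\nabla w\|_p^p+\frac\eta q\|\nabla w\|_q^q .
\end{equation}
Let $\{\lambda_n\}$ be a sequence in which every number $2^j$, $j\in\mathbb Z$, occurs infinitely often. Given an integer $k_n$, define positive numbers $a_n$, $M_n$ and $\delta_n$ by
\[
M_n=2k_n^{1-N}(a_nk_n)^p,\qquad\frac{2\lambda_n}rk_n^{1-N}a_n^r=\frac b\vartheta M_n^\vartheta,\qquad\delta_n=\eta(a_nk_n)^{p-q}.
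\]
Up to positive factors independent of $k_n$, the numbers $a_n^{r-p\vartheta}$ and $M_n^{r-p\vartheta}$ equal
\[
k_n^{\omega+\vartheta-1}\quad\text{and}\quad k_n^{Np-r(N-p)+r-p},
\]
respectively. Both exponents are positive.

Let $V_n$ be the open $1/k_n$-neighborhood of the circle of radius $1-2^{-n}$ about the origin in the $(x_1,x_2)$-plane. Starting from $k_0=\delta_0=1$, we choose an increasing sequence $\{k_n\}$ inductively such that
\begin{equation}\label{kn}
k_n\ge2^{n+3},\qquad M_n\ge n,\qquad\delta_n\le\frac{\delta_{n-1}}n,\qquad k_{n-1}^N|V_n|\le2^{-n}.
\end{equation}
The sets $V_n$ are disjoint, lie in $\Omega\cap\{\varrho>\frac14\}$, and accumulate only at $\partial\Omega$. Let $B_0=B_{\varrho_0}(0)$, where $\varrho_0\in(0,\frac14)$ will be fixed in Step III. We choose an invariant function $\mu\in C^\infty(\Omega)$ with $0\le\mu\le1$ such that:
\begin{itemize}
\item $\mu=0$ on $B_{\varrho_0/2}(0)$, and $\mu=1$ outside $B_0\cup\bigcup_nV_n$;
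\item $\mu\ge\delta_n$ on $V_n$, with equality on the concentric tube of half the radius.
\end{itemize}

{\bf Step II:} Symmetry and rescaling.

Let $W_n$ be the closed subspace of all $u\in W$ that are odd under the reflections $\theta\mapsto2j\pi/k_n-\theta$, $j\in\mathbb Z$. The functional $\varphi_\lambda$ is invariant under the corresponding action of a finite group. Averaging test functions over this group shows that critical points of $\varphi_\lambda|_{W_n}$ solve \eqref{P}. Every nonzero element of $W_n$ changes sign.

For an invariant set $G\subseteq\Omega$ let $\widetilde G=k_n(G\cap\{0<\theta<\pi/k_n\})$. To $u\in W_n$ we associate the function $v(y)=u(y/k_n)/a_n$, which belongs to $W^{1,p}_0(\widetilde\Omega)$. Then $\Phi(u)=M_n\Phi_n(v)$, where
\[
\Phi_n(v)=\int_{\widetilde\Omega}\left(\frac{|\nabla v|^p}p+\eta\,\frac{\mu(y/k_n)}{\delta_n}\,\frac{|\nabla v|^q}q\right)\mathrm dy .
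\]
Let $T>0$ be fixed. Uniformly for $\Phi_n(v)\le T$, we have
\begin{equation}\label{resc}
\frac{\vartheta\,\varphi_\lambda(u)}{bM_n^\vartheta}=\Phi_n(v)^\vartheta-\frac\lambda{\lambda_n}\int_{\widetilde\Omega}|v|^r\,\mathrm dy+o(1)\quad\text{as }n\to\infty .
\end{equation}

{\bf Step III:} There are $C_1,\gamma>0$, independent of $n$, $T$ and $\varrho_0$, such that
\begin{equation}\label{trap}
\int_{\widetilde\Omega}|v|^r\,\mathrm dy\le C_1T^{r/q}+C_1\varrho_0^\gamma T^{r/p}+o(1)\quad\text{uniformly for }\Phi_n(v)\le T .
\end{equation}

The function $v$ vanishes at both ends of almost every circular arc $\{0<\theta<\pi/k_n\}$ in $\widetilde\Omega$. If $G\subseteq\{\varrho\le\varrho_1\}$ is invariant, then the arcs in $\widetilde G$ have length at most $\pi\varrho_1$. Hence
\begin{equation}\label{arc}
\|v\|_{L^s(\widetilde G)}\le\pi\varrho_1\|\nabla v\|_{L^s(\widetilde G)}\quad\text{for }s\in\{p,q\}.
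\end{equation}
In particular, $\|v\|_p\le CT^{1/p}$. The Sobolev inequality in $\R^N$ gives $\|v\|_{p^*}\le CT^{1/p}$. We split $\widetilde\Omega$ into four parts.

On $\widetilde V_n$ we have $\int_{\widetilde V_n}|\nabla v|^q\,\mathrm dy\le qT/\eta$. The sets $\widetilde V_n$ are uniformly bi-Lipschitz images of the product of the unit ball of $\R^{N-1}$ with $(0,\pi)$. So \eqref{arc} and the embedding $W^{1,q}\hookrightarrow L^r$ give the first term in \eqref{trap}.

On $\widetilde B_0$, inequality \eqref{arc} gives $\|v\|_{L^p(\widetilde B_0)}\le C\varrho_0T^{1/p}$. Interpolation with the $L^{p^*}$-bound gives the second term.

By \eqref{kn}, the part corresponding to $\bigcup_{m>n}V_m$ has measure at most $2^{-n}$. By H\"older's inequality it contributes $o(1)$.

On the remaining invariant set $G$ we have $\mu\ge\delta_{n-1}\ge n\delta_n$. So \eqref{arc} gives $\|v\|_{L^q(\widetilde G)}^q\le CT/(\eta n)$. We interpolate with the $L^p$-bound if $r\le q$, and with the $L^{p^*}$-bound if $r>q$. The contribution is again $o(1)$, and \eqref{trap} is proved.

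Since $r<q\vartheta$, we can now fix $T>T_0$ with $T^\vartheta\ge2C_1T^{r/q}+3$. Then we fix $\varrho_0$ with $C_1\varrho_0^\gamma T^{r/p}\le1$.

{\bf Step IV:} Conclusion.

Let $\lambda>0$, and consider the infinitely many $n$ for which $\lambda_n\le\lambda\le2\lambda_n$. If $n$ is large, \eqref{resc} and \eqref{trap} show that $\varphi_\lambda(u)>0$ for all $u\in W_n$ with $\Phi(u)=M_nT$.

The set $\widetilde V_n$ contains a ball of radius $\frac12$ on which $\mu(y/k_n)=\delta_n$, namely the ball centered at the midpoint of its central arc. Let $v$ be a translate of $w$ supported in this ball, and extend it by odd reflections. By \eqref{w} and \eqref{resc}, for large $n$ we obtain $u\in W_n$ with
\[
\Phi(u)=M_nT_0<M_nT\quad\text{and}\quad\varphi_\lambda(u)\le-\frac b\vartheta M_n^\vartheta .
\]
The functional $\varphi_\lambda$ is sequentially weakly lower semicontinuous. So it attains its minimum over the weakly compact set $\{u\in W_n\colon\Phi(u)\le M_nT\}$ at some $u_n$. This minimum is negative, so $u_n\ne0$ and $\Phi(u_n)<M_nT$. Therefore $u_n$ is a critical point of $\varphi_\lambda|_{W_n}$. By Step II it is a sign-changing solution of \eqref{P}, and $\varphi_\lambda(u_n)\le-\frac b\vartheta M_n^\vartheta\to-\infty$.
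\end{proof}

\end{document}
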